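# Learning read-once algebraic branching programs without the order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reconstruction of a read-once oblivious algebraic branching program (ROABP) from evaluations when its variable order is unknown. Let $n$ be the number of variables, $d$ the individual degree and $w$ the width. The best known algorithm for generic ROABPs, due to Bhargava, Dutta, Ghosh, and Tengse, takes time $n^{O(\log w)}$ when $d$ is constant. We prove the following.

- A generic ROABP can be reconstructed in time polynomial in $n$, $d$ and $w$.
- For every fixed $c$, a sum of $c$ generic ROABPs in arbitrary unknown orders can be reconstructed in polynomial time.
- A sum of any number $c$ of generic ROABPs in unknown random orders can be reconstructed in time $(ncw)^{O(\log^2 w)}d^{O(1)}$, which is polynomial for constant width.

The last two results assume that $n$ exceeds a polylogarithmic threshold. Our starting point is the description of low rank cuts of a graph by representatives and digraphs, which was developed for low rank MSO. We carry it over to polynomials.

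## 1 IntroductionRead-once oblivious algebraic branching programs, also known as tensor trains, are among the few models of algebraic computation that can be learned efficiently. An *ROABP* of width $w$ in the order $\sigma=(v_1,\dots,v_n)$ is an expression
$$f=\xi^{\mathsf T}M_1(v_1)\,M_2(v_2)\cdots M_n(v_n)\,\eta,$$
where $\xi,\eta\in\mathbb F^w$ and each $M_i$ is a $w\times w$ matrix of univariate polynomials of degree at most $d$. Given $\sigma$ and a black box evaluating $f$, such an expression can be computed in randomized polynomial time [1, 12]. The order is essential here, since a wrong one may require exponential width.

Bhargava, Dutta, Ghosh, and Tengse [2] asked whether ROABPs can be learned without the order. They proved that finding an optimal order is NP-hard in the worst case, and Ramya and Shastri [17] extended this to every constant approximation factor. For generic ROABPs, the algorithm of [2] runs in polynomial time when $w=d^{O(1)}$. For constant $d$, which includes multilinear polynomials, it takes time $n^{O(\log w)}$. The reason is that it builds the order from one end, and any set of $\log_{d+1}w$ variables looks like a valid beginning. Is there an algorithm that is polynomial in all three parameters?

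**Representatives.** We answer this using an idea from the work of Bojańczyk, Pilipczuk, Przybyszewski, Sokołowski, and Stamoulis on low rank MSO [3, Section 6.1]. They show that a cut of low rank in a graph has a few *representatives* on each side. Once these are fixed, the cuts they represent are the sets closed under the arcs of an explicit digraph. Oum and Sokołowski [15] generalized this to symmetric submodular functions, using the blocking digraph of Geelen [7].

For a polynomial $f$ and disjoint sets of variables $A,B$, let $r(A,B)$ be the rank of the matrix of coefficients of $f$ with rows indexed by monomials in $A$ and columns by monomials in $B$. The other variables are treated as indeterminates. This notion of rank is not submodular, but we prove that the digraph description holds for it nonetheless.

Enumerating representatives as in [3, 15] would again take quasi-polynomial time. However, in a generic ROABP we can find representatives of a cut inside *any* fixed set of $O(\log w)$ variables. This leaves only polynomially many candidates.

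**Our results.** Our first result holds in the worst case, under an explicit condition. Say that $f$ is *$(w,\ell)$-saturated* if it has an ROABP of width $w$ in some order $\sigma$, and $r(A,B)=w$ whenever $|A|=|B|=\ell$ and all of $A$ precedes all of $B$ in $\sigma$. All algorithms below are randomized, and receive the numerical parameters and a black box for $f$.

**Theorem 1.1.** *For every $(w,\ell)$-saturated polynomial $f$, an ROABP of width $w$ for $f$ can be computed in time $2^{O(\ell)}(ndw)^{O(1)}$.*

Generic ROABPs are saturated with $\ell=O(\log w)$, so this answers the question above. Genericity is defined in Section 2. It covers random coefficients, as well as random perturbations of arbitrary coefficients.

**Corollary 1.2.** *If $f$ is computed by a generic ROABP of width $w$ in an unknown order, then an ROABP of width $w$ for $f$ can be computed in time $(ndw)^{O(1)}$.*

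Saturation does not require the order to be unique. Consequently, Corollary 1.2 also holds for generic programs whose matrices are, for instance, triangular or block-diagonal.

Next we consider sums of ROABPs in different orders. Such a sum may need exponential width in every single order. Identity tests [8] and lower bounds [4, 16] are known for these sums, but we are not aware of a reconstruction algorithm, even for two generic summands.

**Theorem 1.3.** *For every $c$ there is a constant $C_c$ such that the following holds. Let $n\ge C_c\log_2(2w)$, and let $f$ be a sum of $c$ generic ROABPs of width $w$ in arbitrary unknown orders. Then in time $(ndw)^{O_c(1)}$ one can compute $c$ ROABPs of width $w$ whose sum is $f$.*

If the orders are random, the number of summands need not be bounded.

**Theorem 1.4.** *There is a constant $C'$ such that the following holds whenever $w\geq2$ and $n\ge C'\log_2^2 w\cdot\log_2(ncw)$. Let $\sigma_1,\dots,\sigma_c$ be independent uniformly random orders. With probability at least $1-1/n$, for generic ROABPs $f_1,\dots,f_c$ of width $w$ in these orders, the following can be computed from $f=f_1+\dots+f_c$ in time $(ncw)^{O(\log^2w)}d^{O(1)}$:*

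- *a list of ROABPs of width $w$ that contains a program for every $f_j$; and*
- *an expression of $f$ as a linear combination of the list.*

Unlike in Theorem 1.3, the expression in Theorem 1.4 may have more than $c$ terms.

**Organization.** Section 2 fixes the conventions, and Section 3 describes the cuts of low rank of an arbitrary polynomial. Theorem 1.1 and Corollary 1.2 are proved in Section 4, Theorem 1.3 in Section 5, and Theorem 1.4 in Section 6. Section 7 lists open questions.

## 2 Definitions and basic properties

Throughout, $V$ is a set of $n$ variables and $f\in\mathbb F[V]$ has individual degree at most $d\geq1$. We write $X+v$ for $X\cup\{v\}$ and $X-v$ for $X\setminus\{v\}$. Given an order, $A<B$ means that every variable of $A$ precedes every variable of $B$. Transposing an ROABP reverses its order. Substituting constants for variables does not increase its width.

**Ranks.** For $U\subseteq V$, the *$U$-coefficients* of a polynomial are its coefficients as a polynomial in $U$. They belong to $\mathbb F[V\setminus U]$. For disjoint $A,B\subseteq V$, let $M[A,B]$ be the matrix whose entry at a monomial $\alpha$ in $A$ and a monomial $\beta$ in $B$ is the $(A\cup B)$-coefficient of $\alpha\beta$ in $f$. Then $r(A,B)$ is the rank of $M[A,B]$ over $\mathbb F(V)$, and the *rank* of a set $X$ is
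$$\operatorname{rk}(X)=r(X,V\setminus X).$$

The function $r$ is symmetric. It is also monotone in both arguments, because the rows of $M[A,B]$ are linear combinations of the rows of $M[A+u,B]$. We use two known facts.

**Proposition 2.1** (Nisan [14]). *The polynomial $f$ has an ROABP of width $w$ in an order $\sigma$ if and only if every prefix of $\sigma$ has rank at most $w$.*

**Proposition 2.2** ([1, 12]). *Given a black box for $f$ and an order in which $f$ has an ROABP of width $w$, such an ROABP can be computed in randomized time $(ndw)^{O(1)}$.*

**Randomness and genericity.** Put $H=2^ncdw$, where $c=1$ when there is a single program. We assume that $\mathbb F$ has at least $H^{C_0}$ elements for a large constant $C_0$, and we draw random elements from a subset of that size. Time is counted in field operations. For Theorems 1.3 and 1.4 we also assume that roots of univariate polynomials can be found in polynomial time, as is the case over $\mathbb Q$ and over finite fields.

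Our algorithms take $H^{O(1)}$ steps, and a random choice fails only if it is a zero of a nonzero polynomial of degree $H^{O(1)}$. By the Schwartz–Zippel lemma, with high probability no choice fails. We assume this from now on.

The *parameters* of an ROABP are the entries of $\xi$ and $\eta$ and the coefficients of the entries of the $M_i$. A statement holds for *generic* programs in given orders if it holds outside the zero set of a nonzero polynomial of degree $H^{O(1)}$ in their parameters. It then holds with high probability when the parameters are drawn independently and uniformly from arbitrary sets of size $H^{C_0}$.

To verify genericity we exhibit one example. Suppose that a polynomial $\Delta$ of degree $H^{O(1)}$, in the parameters and in some evaluation points, is nonzero for one choice of both. Then for generic parameters it is a nonzero polynomial in the points, because one of its coefficients is a nonzero polynomial in the parameters.

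Our examples use the following construction. Given multilinear monomials $\mu_1,\dots,\mu_w$ in a set $A$, assign to $v\in A$ the diagonal matrix whose $s$-th entry is $v$ if $v$ divides $\mu_s$, and $1$ otherwise. The product of these matrices is $\operatorname{diag}(\mu_1,\dots,\mu_w)$. We say that $A$ *writes* $\mu_1,\dots,\mu_w$.

**Lemma 2.3.** *Given $A$ and $B$, the number $\min(r(A,B),w+1)$ can be computed in time $(ndw)^{O(1)}$.*

*Proof.* Choose random points $a_0,\dots,a_w\in\mathbb F^A$ and $b_0,\dots,b_w\in\mathbb F^B$, and random values $z$ for the other variables. The matrix $(f(a_s,b_t,z))_{s,t}$ is $M[A,B]$ evaluated at $z$ and multiplied on both sides by matrices of monomial values. So its rank is at most $\min(r(A,B),w+1)$. Distinct monomials are linearly independent as functions, hence equality holds for some choice of points. It therefore holds for a random choice. ∎

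## 3 Cuts of low rank

In this section $f$ is arbitrary. We say that a pair $(A,B)$ of disjoint nonempty sets *represents* $X$ if
$$A\subseteq X\subseteq V\setminus B\qquad\text{and}\qquad \operatorname{rk}(X)=r(A,B).$$
Our goal is to describe all sets represented by a given pair. The following lemma takes the place of submodularity.

**Lemma 3.1.** *Let $M$ be a matrix over $\mathbb F[V]$. For $U\subseteq V$, let $R(U)$ be the span over $\mathbb F(V)$ of the $U$-coefficients of the rows of $M$. If $\dim R(\{u\})=\dim R(\emptyset)$ for all $u\in U$, then $R(U)=R(\emptyset)$.*

*Proof.* We always have $R(\emptyset)\subseteq R(U)$. In particular $R(\emptyset)=R(\{u\})$ for $u\in U$, so $R(\emptyset)$ is spanned by vectors that do not involve $u$. The reduced echelon basis $e_1,\dots,e_q$ of $R(\emptyset)$ is unique, and Gaussian elimination produces it from any spanning set. Hence its entries involve no variable of $U$.

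Every row $g$ of $M$ equals $\sum_i g_ie_i$, where $g_i$ is the entry of $g$ in the pivot column of $e_i$. Comparing $U$-coefficients on both sides shows that all $U$-coefficients of $g$ lie in $R(\emptyset)$. ∎

Define a digraph $D_{A,B}$ on $V$. For distinct $u\notin B$ and $v\notin A$, it has the arc $u\to v$ if
$$r(A+u,B+v)>r(A,B).$$
A set is *closed* if no arc leaves it. The next theorem is the counterpart for polynomials of the description in [3]. A similar test on pairs of variables underlies the algorithm of Shpilka and Volkovich [19] for variable-disjoint factors, that is, for cuts of rank one.

**Theorem 3.2.** *Let $A,B$ be disjoint and nonempty, and let $A\subseteq X\subseteq V\setminus B$. Then $(A,B)$ represents $X$ if and only if $X$ is closed in $D_{A,B}$.*

*Proof.* Put $\rho=r(A,B)$. If an arc leaves $X$, then $\operatorname{rk}(X)>\rho$ by monotonicity.

Conversely, let $X$ be closed and fix $v\notin X$. For every $u\in X$ we have
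$$\rho\le r(A,B+v)\le r(A+u,B+v)=\rho.$$
Lemma 3.1, applied to $M[A,B+v]$ and $U=X\setminus A$, gives $r(X,B+v)=\rho$. This holds for all $v\notin X$, and taking $v\in B$ gives $r(X,B)=\rho$. A second application, to $M[B,X]$ and $U=V\setminus(X\cup B)$, gives $\operatorname{rk}(X)=\rho$. ∎

Closed sets are preserved by unions and intersections, so we obtain the following.

**Corollary 3.3.** *A pair that represents $X$ and $X'$ also represents $X\cap X'$ and $X\cup X'$.*

We also need to restrict a good order to a subset. The following is an analogue of the commitment lemmas used for directed pathwidth and submodular layouts [13, 20].

**Lemma 3.4.** *Let $X\subseteq Y\subseteq V$ satisfy $r(X,V\setminus Y)=\operatorname{rk}(X)$. Then $\operatorname{rk}(X\cap P)\le\operatorname{rk}(P)$ for every $P\subseteq Y$.*

*Proof.* Let $K=\mathbb F(V\setminus X)$. Inside $K[X]$, let $G$ be the $K$-span of the $(V\setminus X)$-coefficients of $f$, and let $G'$ be the $K$-span of its $(V\setminus Y)$-coefficients. Then $G'\subseteq G$. The two dimensions are $r(X,V\setminus Y)$ and $\operatorname{rk}(X)$, so $G'=G$.

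Consider the $K$-span of all $(X\setminus P)$-coefficients of members of $G$. It is spanned by the coefficients of any spanning set of $G$. Computing its dimension from each of our two spanning sets yields
$$\operatorname{rk}(X\cap P)=r\bigl(X\cap P,\ (X\setminus P)\cup(V\setminus Y)\bigr).$$
By monotonicity, the right side is at most $\operatorname{rk}(P)$. ∎

## 4 A single program

We now prove Theorem 1.1. Let $f$ be $(w,\ell)$-saturated, as witnessed by an order $\sigma$. By Propositions 2.1 and 2.2, it suffices to find an order in which all prefixes have rank at most $w$. Call such an order *valid*.

If $n<4\ell$, a valid order can be found by dynamic programming over subsets, so assume $n\geq 4\ell$. We first construct a middle part of a valid order using Theorem 3.2, and then extend it towards both ends. We make $2^{O(\ell)}$ guesses and describe only what happens for the correct one. The outcome of each guess is checked using Lemma 2.3.

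Fix any set of $4\ell$ variables, and guess its partition into sets $A<B$ of size $2\ell$ each. Let $Y$ be a prefix of $\sigma$ with $A\subseteq Y\subseteq V\setminus B$. The algorithm does not know $Y$. By saturation, $r(A,B)=\operatorname{rk}(Y)=w$, so $(A,B)$ represents $Y$.

Compute $D=D_{A,B}$, and let $\mathcal L$ be the family of sets represented by $(A,B)$. By Theorem 3.2, every member of $\mathcal L$ is a union of strongly connected components of $D$. Call a variable *undecided* if it is not reachable from $A$ and cannot reach $B$, where paths of length zero count. Call a strongly connected component *large* if it consists of at least two undecided variables.

Large components are the obstacle to moving through $\mathcal L$ one variable at a time. The main step is to show that there are few of them.

**Lemma 4.1.** *There are at most $4\ell$ large components.*

*Proof.* Every large component lies inside $Y$ or outside $Y$. Reversing $\sigma$ and exchanging $A$ with $B$ reverses all arcs and exchanges the two cases. So it suffices to show that every large component $C\subseteq Y$ contains one of the first $2\ell$ variables of $\sigma$.

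Let $Z$ consist of the variables outside $C$ that are reachable from $A\cup C$. Then $Z\cup C$ is a closed subset of $Y$. No arc leads from $Z$ to $C$, because $C$ is a strongly connected component that is not reachable from $A$. Hence both $Z$ and $Z\cup C$ belong to $\mathcal L$.

Let $t$ be the first variable of $C$ in $\sigma$, and let $P\subseteq Y$ be the prefix of $\sigma$ ending with $t$. Suppose for contradiction that $|P|\ge2\ell$. As $P<B$, saturation gives $\operatorname{rk}(P)=w$. There are two cases.

- *Suppose $|Z\cap P|\ge\ell$.* Choose sets $A'\subseteq Z\cap P$ and $B'\subseteq B$ of size $\ell$. Then $A'<B'$, so $r(A',B')=w$, and $(A',B')$ represents both $Z$ and $P$. By Corollary 3.3, the set $Z\cup P$ has rank $w$.

- *Suppose $|Z\cap P|<\ell$.* Since $A\subseteq Z$, we have $|Z\setminus P|\ge\ell$. Since $P\cap C=\{t\}$, we have $|P\setminus(Z\cup C)|\ge\ell$. Choose sets $A'\subseteq Z\setminus P$ and $B'\subseteq P\setminus(Z\cup C)$ of size $\ell$. Then $B'<A'$, so $r(A',B')=w$, and $(A',B')$ represents $Z$, $Z\cup C$ and $V\setminus P$. By Corollary 3.3, the set
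$$Z\cup\bigl((Z\cup C)\setminus P\bigr)=Z\cup(C-t)$$
has rank $w$.

In both cases we found a set of rank $w$ that contains $A$, is contained in $Y$, and contains some but not all of $C$. It belongs to $\mathcal L$ and is not a union of strongly connected components, a contradiction. ∎

The next lemma handles the two ends of the order.

**Lemma 4.2.** *Given $X\subseteq Y$ with $|X|\ge\ell$ and $\operatorname{rk}(X)\le w$, one can find in time $2^{O(\ell)}(ndw)^{O(1)}$ an order of $X$ in which all prefixes have rank at most $w$.*

*Proof.* Let $X$ be any set as in the statement. Since $X<B$, saturation gives
$$w\le r(X,V\setminus Y)\le\operatorname{rk}(X)\le w.$$
By Lemma 3.4, the restriction of $\sigma$ to $X$ is an order of the required kind. In particular, some $v\in X$ satisfies $\operatorname{rk}(X-v)\le w$.

If $|X|>\ell$, find any such $v$, place it last, and continue with $X-v$, which again satisfies the assumptions. When $|X|=\ell$, a suitable order exists by the same argument. We find one by dynamic programming over the subsets of $X$. ∎

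*Proof of Theorem 1.1.* Guess which large components lie in $Y$. By Lemma 4.1 there are at most $2^{4\ell}$ possibilities. Let $X_-$ be the set of variables reachable from $A$ or from these components. Let $X_+$ be the set of variables that can reach neither $B$ nor any of the other large components. Both sets are closed, and
$$A\subseteq X_-\subseteq Y\subseteq X_+\subseteq V\setminus B.$$

The variables of $X_+\setminus X_-$ are undecided and lie in no large component, so they induce an acyclic subgraph of $D$. Add them to $X_-$ one by one, each after all of its out-neighbours. All sets obtained in this way are closed, so they have rank $w$ by Theorem 3.2.

Lemma 4.2 orders $X_-$. Applied to the reverse of $\sigma$, with $V\setminus Y$ in place of $Y$, it also orders $V\setminus X_+$. Concatenate the order of $X_-$, the order of $X_+\setminus X_-$, and the reversed order of $V\setminus X_+$. The result is valid. ∎

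*Proof of Corollary 1.2.* Let $\ell=\lceil\log_2(2w)\rceil$, and fix sets $A<B$ of size $\ell$. Consider the program in which:

- $A$ writes distinct monomials $\mu_1,\dots,\mu_w$;
- $B$ writes distinct monomials $\nu_1,\dots,\nu_w$;
- all other matrices are the identity, and $\xi=\eta$ is the all-ones vector $\mathbf 1$.

It computes $\sum_s\mu_s\nu_s$. Hence some $w\times w$ minor of $M[A,B]$, with the other variables set to zero, is a nonzero polynomial of degree at most $w(n+2)$ in the parameters. Take the product of these minors over the at most $3^n$ pairs $(A,B)$. Outside its zero set, $f$ is $(w,\ell)$-saturated and Theorem 1.1 applies. ∎

The example in this proof is diagonal. So the proof also works when the coefficient matrices of the $M_i$ range over any linear spaces that contain the diagonal matrices.

## 5 Sums of boundedly many programs

In this section we prove Theorem 1.3. Let $f=f_1+\dots+f_c$, where $f_j$ has width $w$ in the order $\sigma_j$. We find a pair of representatives that works for all summands at once, and use it to build a black box for each summand.

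The first step is combinatorial. Put $t=3^{2^{c-1}}$.

**Lemma 5.1.** *Every set of $t^ck$ variables contains disjoint sets $A,U,B$ of size $k$ such that in each order $\sigma_j$, either $A<U<B$ or $B<U<A$.*

*Proof.* Split the set into $t$ equal blocks that are consecutive in $\sigma_1$. For each further order $\sigma_j$, we shrink every block from its current size $ts$ to size $s$, so that the blocks do not interleave in $\sigma_j$.

To do so, scan $\sigma_j$ until $s$ elements of one block have been seen. That block keeps these elements and is set aside. The other blocks discard their scanned elements, and the scan continues in the same way. A block loses fewer than $s$ elements in each of the at most $t-1$ rounds before its own, so every block is eventually served.

We end with $t$ blocks of size $k$ that interleave in none of the orders. By the Erdős–Szekeres theorem [5], every sequence of $q^2$ distinct numbers has a monotone subsequence of length $q$. Applying this $c-1$ times leaves three blocks that form a monotone sequence in every $\sigma_j$. ∎

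Now let $q=cw$ and $k=\lceil\log_2q\rceil+2$. Take $A,U,B$ from Lemma 5.1, and distinct $u,v\in U$. After reversing some of the programs, $A<U<B$ holds in all orders. We separate the summands by simultaneous block-diagonalization, in the spirit of the vector space decomposition method of [6, 11].

**Lemma 5.2.** *For generic $f_1,\dots,f_c$ there is a nonzero polynomial $\Delta_0$ of degree $(ncdw)^{O(1)}$ with the following property. Given $A,B,u,v$ and a point $p\in\mathbb F^V$ with $\Delta_0(p)\ne0$, the multiset $\{f_1(p),\dots,f_c(p)\}$ can be computed in time $(ncdw)^{O(1)}$.*

*Proof.* Let $a_1$ and $b_1$ be the restrictions of $p$ to $A$ and $B$. Choose random $a_2,\dots,a_q\in\mathbb F^A$ and $b_2,\dots,b_q\in\mathbb F^B$. Let $Q$ be the $q\times q$ matrix whose $(s,s')$ entry is the value of $f$ at $a_s$ on $A$, at $b_{s'}$ on $B$, and at $p$ elsewhere. Define $Q_u$ and $Q_v$ in the same way after adding $1$ to $p_u$ and to $p_v$, respectively.

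Cut the $j$-th program just after $A$ and just before $B$. This gives $f_j=L_jN_jR_j$, where $L_j$ is a row vector, $N_j$ is a $w\times w$ matrix, and $R_j$ is a column vector. The variables of $A$ occur only in $L_j$, those of $B$ only in $R_j$, and $u,v$ only in $N_j$. Hence
$$Q=LNR,\qquad Q_u=LN_uR,\qquad Q_v=LN_vR.$$
Here the $s$-th row of $L$ is $(L_1,\dots,L_c)$ evaluated at $a_s$, the matrix $R$ is defined symmetrically, and $N,N_u,N_v$ are block-diagonal with $c$ blocks of size $w$.

Suppose that the following conditions hold.

1. $Q$ is invertible.
2. The space $\mathcal C$ of matrices commuting with both $Q_uQ^{-1}$ and $Q_vQ^{-1}$ has dimension at most $c$.

Let $I_j$ be the projection onto the $j$-th block, and let $E_j=LI_jL^{-1}$. We have $Q_uQ^{-1}=L(N_uN^{-1})L^{-1}$, and similarly for $v$. So $E_1,\dots,E_c$ lie in $\mathcal C$, and by condition 2 they form a basis of it.

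We compute $\mathcal C$ by solving a linear system. A random element of $\mathcal C$ is a combination of the $E_j$ with distinct coefficients, so its eigenprojections are $E_1,\dots,E_c$ in some order. Finally,
$$(E_jQ)_{1,1}=(LI_jNR)_{1,1}=f_j(p).$$

It remains to find one example satisfying both conditions. In the $j$-th program, let $A$ and $B$ each write $w$ monomials, chosen so that all $q$ monomials on $A$ are distinct, and likewise on $B$. Give $u$ the matrix $I+uG_j$, where $G=\operatorname{diag}(G_1,\dots,G_c)$ is diagonal with distinct entries. Give $v$ the matrix $I+vJ$, where $J$ is the all-ones matrix. All other matrices are the identity, and $\xi=\eta=\mathbf 1$. Choose $p_u=p_v=0$, and choose the points $a_s,b_s$ so that $L$ and $R$ are invertible. Then
$$N=I,\qquad N_u=I+G,\qquad N_v=I+\operatorname{diag}(J,\dots,J).$$
A matrix commuting with $N_u$ is diagonal. If it also commutes with $N_v$, it is constant on each block. So both conditions hold.

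Write the system defining $\mathcal C$ with the adjugate of $Q$ in place of its inverse. Let $\Delta$ be the product of $\det Q$ and a minor of order $q^2-c$ of this system that is nonzero in the example. Both conditions hold whenever $\Delta\neq0$. For generic parameters, $\Delta$ is a nonzero polynomial in $p$ and the random points. Let $\Delta_0(p)$ be any nonzero coefficient of $\Delta$, viewed as a polynomial in the random points. ∎

The values come unlabelled. We label them by following a line, as in the black box factorization of Kaltofen and Trager [10].

*Proof of Theorem 1.3.* Choose $C_c$ so that $n\ge t^ck$. Fix a set of $t^ck$ variables and guess $A,B,u,v$ inside it. There are $(2w)^{O_c(1)}$ possibilities.

Consider a correct guess and a random point $p_0$. Then $\Delta_0(p_0)\ne0$. Generic summands are distinct polynomials, so the values $f_j(p_0)$ are distinct. We use these values as the names of the summands.

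To evaluate $f_j$ at an arbitrary point $p$, put $p(\tau)=p_0+\tau(p-p_0)$ and
$$\Pi(\tau,T)=\prod_{i=1}^c\bigl(T-f_i(p(\tau))\bigr).$$
The polynomial $\Delta_0(p(\tau))$ is nonzero. So Lemma 5.2, applied at $cnd+1$ random values of $\tau$, lets us interpolate $\Pi$. The roots of $\Pi(0,T)$ are simple. Therefore Newton iteration computes, modulo $\tau^{nd+1}$, the unique power series root of $\Pi$ with constant term $f_j(p_0)$. This root is the polynomial $f_j(p(\tau))$, and setting $\tau=1$ gives $f_j(p)$.

We now have a black box for every $f_j$, and Corollary 1.2 reconstructs all of them. For an incorrect guess, we abort when a step fails or the time bound is exceeded. Before returning $c$ programs, we check at a random point that their sum is $f$. ∎

## 6 Sums of many programs

In this section we prove Theorem 1.4. With many orders we cannot expect a common pair of representatives. Instead, for each $j$ we find a matrix of evaluations in which $f_j$ has full rank and the other summands have small rank. We then treat the other summands as errors and correct them. Corollary 1.2 again supplies the orders.

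### 6.1 Patterns

Put
$$k=\lceil\log_2w\rceil,\qquad \lambda=\lceil\log_2(ncw)\rceil,\qquad h=Ck^2\lambda,$$
where $C$ is a large integer constant. Choose $C'$ so that $m=4h+2k\le n$, and fix a set $S$ of $m$ variables. A *pattern* is a pair of partitions $S=S'\cup S''$ and $S=A\cup B$. There are at most $4^m$ patterns.

The *pattern of an order* is defined as follows. The sets $S'<S''$ are the two halves of $S$. The last $k$ variables of $S'$ and the first $k$ variables of $S''$ are called *tags*. The remaining $2h$ variables of each half are grouped into consecutive pairs. The set $B$ contains the first variable of each pair, and $A=S\setminus B$.

Let $T\in\{S',S'',S\}$ and let $g$ be a polynomial in $T$. We write $[g]$ for the matrix of values of $g$ with rows indexed by $\{0,1\}^{A\cap T}$ and columns by $\{0,1\}^{B\cap T}$. It has $N_T=2^{|B\cap T|}$ columns.

The next lemma is an instance of the random partition method of Raz [18], which was applied to sums of ordered branching programs in [4, 16].

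**Lemma 6.1.** *With probability at least $1-1/n$ over the orders, the following holds for all $i\ne j$. Take the pattern of $\sigma_j$ and $T\in\{S',S'',S\}$. Then every polynomial $g$ in $T$ that has an ROABP of width $w$ in the restriction of $\sigma_i$ satisfies*
$$\operatorname{rank}[g]\le \frac{N_T}{8cw}.$$

*Proof.* Let $\gamma=2k+1$. List $T$ in the order $\sigma_i$ and cut it into blocks of length $\gamma^2$, ignoring the remainder. Call a block $I$ *heavy* if $|B\cap I|-|A\cap I|\ge\gamma$.

Suppose there are $t$ heavy blocks. Cutting the program at both ends of each of them expresses $g$ as a sum of at most $w^{2t}$ terms $g_0\prod_I g_I$. Here $g_I$ depends only on the heavy block $I$, and $g_0$ only on the remaining variables. The matrix of such a term is a Kronecker product. Bound the rank of each factor $g_I$ by its number of rows, and the rank of $g_0$ by its number of columns. This gives
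$$\operatorname{rank}[g]\le w^{2t}\,2^{-\gamma t}N_T\le2^{-t}N_T.$$
So it suffices to have $t\ge\lambda+3$.

Conditioned on $\sigma_j$, the order $\sigma_i$ turns $T$ into a uniformly random word over the letters $A,B$ with prescribed letter counts. Consider first a word of the same length with independent uniform letters. By the central limit theorem, each block is heavy with probability at least a positive absolute constant. There are at least $\lfloor 2C\lambda/9\rfloor$ blocks. By the Chernoff bound, fewer than $\lambda+3$ are heavy with probability $2^{-\Omega(C\lambda)}$.

The prescribed letter counts differ by at most $2k=O(\sqrt{|T|})$. Hence an independent word has these counts with probability $\Omega(|T|^{-1/2})$, and conditioning on them increases the failure probability by a factor $O(\sqrt n)$. For large $C$, a union bound over the at most $3c^2$ choices of $i,j,T$ finishes the proof. ∎

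Call matrices $P_1,\dots,P_q$ of the same shape *independent* if the block matrix $(P_1\ \cdots\ P_q)$ has full column rank.

**Lemma 6.2.** *Let $f_j$ be generic, and take the pattern of $\sigma_j$. Let $g_j$ be obtained from $f_j$ by substituting random values outside $S$. Let $a_1,\dots,a_w\in\mathbb F^{S'}$ and $b_1,\dots,b_w\in\mathbb F^{S''}$ be random. Then the matrices $[g_j(a_s,\cdot)]$, $1\le s\le w$, are independent, and so are the matrices $[g_j(\cdot,b_t)]$, $1\le t\le w$.*

*Proof.* Each assertion follows from the nonvanishing of a minor of degree $H^{O(1)}$. By symmetry, one example for the first assertion suffices.

Let the tags of $S'$ write distinct monomials $\mu_1,\dots,\mu_w$, and let the tags of $S''$ write distinct monomials $\nu_1,\dots,\nu_w$. For every pair $x<y$ of $S''$, give $x$ the matrix $\mathbf 1(e_1+xe_2)^{\mathsf T}$ and give $y$ the matrix $(e_1+ye_2)e_1^{\mathsf T}$. Here $e_1,e_2$ are standard basis vectors, which exist since $w\ge2$. All other matrices are the identity, and $\xi=\eta=\mathbf 1$. This program computes
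$$\Bigl(\sum_{s=1}^w\mu_s\nu_s\Bigr)\prod_{(x,y)}(1+xy).$$

The matrix of values of $1+xy$ on $\{0,1\}^2$ has determinant $1$, so the product over the pairs contributes an invertible matrix $W$. Choose $a_1,\dots,a_w$ so that the matrix $(\mu_{s'}(a_s))_{s,s'}$ is invertible. The monomials $\nu_s$ are linearly independent on Boolean points. Hence the block matrix in question is the Kronecker product of $W$ and a $2^k\times w$ matrix of rank $w$. It has full column rank. ∎

### 6.2 Correcting errors of low rank

The following lemma recovers a linear relation from corrupted matrices.

**Lemma 6.3.** *Let $P_1,\dots,P_q$ be independent matrices with $N$ columns each, and let $P_0=\sum_{s=1}^q\alpha_sP_s$. Suppose we are given matrices $\widetilde P_0,\dots,\widetilde P_q$ with*
$$\rho:=\sum_{s=0}^q\operatorname{rank}(\widetilde P_s-P_s)<N/4.$$
*Then $\alpha_1,\dots,\alpha_q$ can be computed in time polynomial in the size of the matrices.*

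*Proof.* The matrix $\widetilde P=(\widetilde P_1\ \cdots\ \widetilde P_q)$ has rank at least $qN-\rho$. Choose a basis among its columns, and compute a matrix $G$ that maps each chosen column to the standard basis vector with the same index. Then $G\widetilde P-I$ has at most $\rho$ nonzero columns.

Let $\Lambda$ be the vertical stack of $\alpha_1I,\dots,\alpha_qI$. Then $\widetilde P_0-\widetilde P\Lambda$ has rank at most $\rho$. Therefore
$$G\widetilde P_0-\Lambda=G(\widetilde P_0-\widetilde P\Lambda)+(G\widetilde P-I)\Lambda$$
has rank at most $2\rho<N/2$. So the $s$-th $N\times N$ block of $G\widetilde P_0$ differs from $\alpha_sI$ by a matrix of rank less than $N/2$. Thus $\alpha_s$ is the unique root of multiplicity greater than $N/2$ of the characteristic polynomial of that block. ∎

**Lemma 6.4.** *Assume the conclusion of Lemma 6.1, and let $f_j$ be generic. Given the pattern of $\sigma_j$, one can evaluate $f_j$ at any point in time $2^{O(m)}(ncdw)^{O(1)}$.*

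*Proof.* It suffices to evaluate $f_j$ at a random point $p$. Indeed, the value at any other point can be interpolated from $nd+1$ further points on a random line through it.

Let $g$ and $g_j$ be obtained from $f$ and $f_j$ by substituting $p$ outside $S$. Choose $a_s,b_t$ as in Lemma 6.2.

Since $S'<S''$ in $\sigma_j$, the polynomials $g_j(a,\cdot)$ for $a\in\mathbb F^{S'}$ span a space of dimension at most $w$. By Lemma 6.2, the polynomials $g_j(a_s,\cdot)$ form a basis of it. So for every $a$ there are unique scalars $\alpha_s(a)$ with
$$g_j(a,\cdot)=\sum_{s=1}^w\alpha_s(a)\,g_j(a_s,\cdot).$$
The black box gives us the matrices $[g(a,\cdot)]$ and $[g(a_s,\cdot)]$. By Lemma 6.1, each differs from the corresponding matrix of $g_j$ by a matrix of rank less than $N_{S''}/(8w)$. The $w+1$ errors have total rank less than $N_{S''}/4$. Hence Lemma 6.3 computes all $\alpha_s(a)$ for any given $a$.

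Symmetrically, for any $b\in\mathbb F^{S''}$ we compute scalars $\beta_t(b)$ with $g_j(\cdot,b)=\sum_t\beta_t(b)\,g_j(\cdot,b_t)$. Writing $\kappa_{st}=g_j(a_s,b_t)$, we obtain
$$g_j(a,b)=\sum_{s,t}\kappa_{st}\,\alpha_s(a)\,\beta_t(b).\tag{1}$$

It remains to find the $\kappa_{st}$. Compute $\alpha_s$ and $\beta_t$ at all Boolean points, which gives matrices $[\alpha_s]$ and $[\beta_t]$. We have $[g_j(a_s,\cdot)]=\sum_t\kappa_{st}[\beta_t]$, and the $w$ matrices on the left are independent. So the $w2^h$ columns of the matrices $[\beta_t]$ span a space of dimension $w2^h$, which means that these matrices are independent. The same holds for the matrices $[\alpha_s]$. Consequently, the $w^2$ matrices $[\alpha_s]\otimes[\beta_t]$ are independent.

By (1),
$$[g_j]=\sum_{s,t}\kappa_{st}\,[\alpha_s]\otimes[\beta_t].$$
By Lemma 6.1, the known matrix $[g]$ differs from $[g_j]$ by a matrix of rank less than $N_S/4$. So Lemma 6.3 computes all $\kappa_{st}$. Finally, (1) evaluated at the restriction of $p$ to $S$ gives $f_j(p)$. ∎

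*Proof of Theorem 1.4.* For every pattern, run the algorithm of Corollary 1.2, answering its queries by the procedure of Lemma 6.4. Abort a run if a step fails or the time bound is exceeded. This produces a list of $K\le4^m$ ROABPs of width $w$. The run for the pattern of $\sigma_j$ outputs a program for $f_j$, so the list contains all summands and $f$ lies in its span.

Evaluation at $K+1$ random points is injective on this span. Hence solving a linear system expresses $f$ as a linear combination of the list. Since $m=O(\log^2w\cdot\log(ncw))$, the total time is as claimed. ∎

## 7 Conclusions

We close with three questions suggested by the proofs.

**The number of summands.** Because of Lemma 5.1, the exponent in Theorem 1.3 is doubly exponential in $c$. Theorem 1.4 avoids this by assuming random orders. Its proof fails when some orders are similar but not equal, since the corresponding summands can then have large rank in the same pattern.

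**Question 7.1.** *Can a sum of polynomially many generic ROABPs in arbitrary orders be reconstructed in quasi-polynomial time?*

**Proper reconstruction.** In Theorem 1.4 we do not know how to recognize the programs that arise from incorrect patterns. Also, the factor $\log^2w$ in the exponent reflects the length a block needs in Lemma 6.1 to be heavy with constant probability.

**Question 7.2.** *For random orders, can one output exactly $c$ summands in time $(ncdw)^{O(1)}$?*

**Boolean programs.** Theorem 3.2 relies on treating the remaining variables as indeterminates, and our algorithms query points of a large field. As noted in [2], no rigorous order-finding algorithm is known for random ordered binary decision diagrams.

**Question 7.3.** *Can the order of a random ordered binary decision diagram of polynomial width be found in polynomial time from Boolean queries?*

## References

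1. A. Beimel, F. Bergadano, N. H. Bshouty, E. Kushilevitz, and S. Varricchio. Learning functions represented as multiplicity automata. *J. ACM*, 2000.
2. V. Bhargava, P. Dutta, S. Ghosh, and A. Tengse. The complexity of order-finding for ROABPs. arXiv:2411.18981.
3. M. Bojańczyk, Mi. Pilipczuk, W. Przybyszewski, M. Sokołowski, and G. Stamoulis. Low rank MSO. arXiv:2502.08476.
4. P. Chatterjee, D. Kush, S. Saraf, and A. Shpilka. Lower bounds for set-multilinear branching programs. *CCC*, 2024.
5. P. Erdős and G. Szekeres. A combinatorial problem in geometry. *Compositio Mathematica*, 1935.
6. A. Garg, N. Kayal, and C. Saha. Learning sums of powers of low-degree polynomials in the non-degenerate case. *FOCS*, 2020.
7. J. F. Geelen. *Matchings, matroids and unimodular matrices*. PhD thesis, University of Waterloo, 1995.
8. R. Gurjar, A. Korwar, N. Saxena, and T. Thierauf. Deterministic identity testing for sum of read-once oblivious arithmetic branching programs. *Computational Complexity*, 2017.
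9. J. T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. *J. ACM*, 1980; R. Zippel. Probabilistic algorithms for sparse polynomials. *EUROSAM*, 1979.
10. E. Kaltofen and B. M. Trager. Computing with polynomials given by black boxes for their evaluations. *J. Symbolic Computation*, 1990.
11. N. Kayal and C. Saha. Reconstruction of non-degenerate homogeneous depth three circuits. *STOC*, 2019.
12. A. R. Klivans and A. Shpilka. Learning restricted models of arithmetic circuits. *Theory of Computing*, 2006.
13. H. Nagamochi. Linear layouts in submodular systems. *ISAAC*, 2012.
14. N. Nisan. Lower bounds for non-commutative computation. *STOC*, 1991.
15. S. Oum and M. Sokołowski. Polynomial-size encoding of all cuts of small value in integer-valued symmetric submodular functions. arXiv:2603.10710.
16. C. Ramya and B. V. Raghavendra Rao. Lower bounds for special cases of syntactic multilinear ABPs. *Theoretical Computer Science*, 2020.
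17. C. Ramya and P. Shastri. On the hardness of order finding and equivalence testing for ROABPs. arXiv:2509.13238.
18. R. Raz. Multi-linear formulas for permanent and determinant are of super-polynomial size. *J. ACM*, 2009.
19. A. Shpilka and I. Volkovich. On the relation between polynomial identity testing and finding variable disjoint factors. *ICALP*, 2010.
20. H. Tamaki. A polynomial time algorithm for bounded directed pathwidth. *WG*, 2011.
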